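\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{cite}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\title{A short proof of Chu's theorem on removable matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A matching $M$ in a $k$-connected graph $G$ is \emph{$k$-removable} if $G-M$ is still $k$-connected.
Chu proved that minimum degree at least $\max\{k+1,2m-2\}$ forces a $k$-removable matching of size $m$, the only exceptions being $K_{2m-1}$ and, for $(k,m)=(1,2)$, the cycles.
We give a short counting proof whose only external ingredient is Mader's theorem on cycles of essential edges.
The same count shows that a $k$-connected graph with minimum degree at least $\delta>k$ and at least $2\delta$ vertices has a $k$-removable matching of size at least $\delta-\sqrt{\delta/2}-3/4$, which is asymptotically best possible.
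\end{abstract}

\section{Introduction}
Graphs are finite and simple.
We write $\delta(G)$ for the minimum degree of a graph $G$, $d_G(v)$ for the degree of a vertex $v$, and $G[X]$ for the subgraph induced by a vertex set $X$.
If $F$ is an edge or a set of edges, then $V(F)$ is the set of its ends, and $G-F$ is the spanning subgraph left after deleting $F$.
When $G$ and $G-F$ are both $k$-connected, we call $F$ \emph{$k$-removable} in $G$.
Every subset of a $k$-removable set is $k$-removable.

Which sets of edges can be removed from a $k$-connected graph of large minimum degree?
The starting point for this question is a result from 1969.

\begin{theorem}[Halin~\cite{Halin69}]\label{thm:Halin}
If $G$ is $k$-connected and $\delta(G)\ge k+1$, then some edge of $G$ is $k$-removable.
\end{theorem}

Hasunuma~\cite{Hasunuma23} conjectured an extension of Theorem~\ref{thm:Halin} to trees.
It was proved by Clay and Jord\'an~\cite{CJ26} and carried over to all forests by Liu and Ning~\cite{LN26}.
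For a matching of size $m$, the forest theorem requires $\delta(G)\ge\max\{k+m,2m-1\}$.

Li, Zhou, Fujita, and Mao~\cite{LZFM26} began the study of removable matchings.
They showed that the hypothesis of Theorem~\ref{thm:Halin} yields a $k$-removable matching of size two, apart from cycles when $k=1$; a shorter proof for $k\ge2$ appears in~\cite{CJ26}.
They conjectured that it yields one of size $\lceil(\delta(G)+1)/2\rceil$, apart from these cycles and complete graphs of odd order.
Chu, Kim, and Park~\cite{CKP26} settled the range $\delta(G)\ge 2k+1$, and Chu proved the whole conjecture in the following form.

\begin{theorem}[Chu~\cite{Chu26}]\label{thm:main}
Let $k,m\ge1$ be integers, and let $G$ be a $k$-connected graph with
\[
\delta(G)\ge\max\{k+1,2m-2\}.
\]
Then $G$ has a $k$-removable matching of size $m$, or $G\cong K_{2m-1}$, or $(k,m)=(1,2)$ and $G$ is a cycle.
\end{theorem}

To our knowledge, the proof in~\cite{Chu26} is the only earlier one that covers all $k$ and $m$.
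It first strengthens Theorem~\ref{thm:Halin} to find a removable edge outside a prescribed set.
It then determines, through six claims, the graph left uncovered by a maximum removable matching.
The surviving configurations are excluded by two lemmas on dense graphs, one of which needs Dirac's theorem and the Tutte--Berge formula, and the case $(k,m)=(1,2)$ is quoted from~\cite{LZFM26}.

We replace this analysis by one inequality.
If a suitably chosen maximum removable matching leaves $t$ vertices uncovered, then the two ends of each matching edge together send at most $t+1$ edges to those vertices.
Summing degrees then shows that, in a counterexample to Theorem~\ref{thm:main}, the matching has at most two edges.
Sizes one and two are dealt with directly.

We keep the opening moves of Chu's proof~\cite[Section~4]{Chu26}: the extremal choice of the matching, the use of Mader's theorem to see that the uncovered vertices induce a forest, and the exchange of one matching edge for another edge.
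Degree counts on such a forest also occur in~\cite[Section~5]{CJ26} and in~\cite{LN26}.
The new step is to consider all possible replacements for a matching edge at once.
In the critical case they pairwise intersect, and so form a star or a triangle.

Section~2 collects the facts on connectivity that we need, and Section~3 proves the inequality.
We deduce Theorem~\ref{thm:main} in Section~4 and a stronger bound for graphs of order at least $2\delta$ in Section~5.

\section{Removing one or two edges}

An edge of a $k$-connected graph is \emph{$k$-essential} if it is not $k$-removable.
The only result we quote in our proofs is~\cite[Satz~1]{Mader72}; see also the survey~\cite{Kriesell13}.

\begin{theorem}[Mader~\cite{Mader72}]\label{thm:mader}
In a $k$-connected graph, every cycle consisting of $k$-essential edges passes through a vertex of degree $k$.
\end{theorem}

With $k$ fixed, a \emph{split} of a graph is a pair $(A,B)$ of disjoint nonempty vertex sets such that at most $k-1$ vertices lie outside $A\cup B$.
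An edge \emph{crosses} the split if it joins $A$ to $B$.
A graph on more than $k$ vertices is $k$-connected if and only if every split is crossed by some edge.
In particular, a $k$-essential edge is the only edge crossing some split.

The next lemma uses the fact that all edges of a minimal non-removable set cross a common split.
Hwang and Kim~\cite[Section~3]{HK26} exploit this fact for $k=2$.

\begin{lemma}\label{lem:pair}
Let $e$ and $f$ be disjoint $k$-removable edges of a $k$-connected graph $H$.
If an end of $f$ is adjacent to both ends of $e$, then $\{e,f\}$ is $k$-removable in $H$.
\end{lemma}
\begin{proof}
Otherwise some split $(A,B)$ is crossed by no edge other than $e$ and $f$.
Both edges cross it, because $H-e$ and $H-f$ are $k$-connected.
The given end of $f$ lies in one of $A$ and $B$, and is adjacent to the end of $e$ in the other.
This is a third crossing edge, a contradiction.
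\end{proof}

\section{Exchanges in a maximum removable matching}

In this section $G$ is a $k$-connected graph with $\delta(G)\ge k+1$.
Choose a $k$-removable matching $M$ of maximum size and, subject to this, with as many edges as possible in $G-V(M)$.
Put
\[
U=V(G)\setminus V(M),\qquad r=|M|,\qquad t=|U|,\qquad \varepsilon=|E(G[U])|,
\]
and assume that $t\ge2$.
In $G-M$, every vertex of $U$ has degree at least $k+1$, and every edge of $G[U]$ is $k$-essential since $M$ is maximum.
By Theorem~\ref{thm:mader}, $G[U]$ is a forest, so $\varepsilon\le t-1$.
Also $r\ge1$, because $G$ contains a cycle.

Fix an edge $xy\in M$, and let $\sigma(xy)$ be the number of edges between $\{x,y\}$ and $U$.
Define
\[
H=G-(M\setminus\{xy\})\qquad\text{and}\qquad J=G[U\cup\{x,y\}].
\]
Then $H$ is $k$-connected, each vertex of $J$ has the same neighbors in $H$ as in $G$, and $|E(J)|=\sigma(xy)+\varepsilon+1$.
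Call an edge of $J$ \emph{red} if it is $k$-removable in $H$.
The edge $xy$ is red, and the following hold.
\begin{enumerate}
\item[(R1)] \emph{Every cycle of $J$ has a red edge.}
This follows from Theorem~\ref{thm:mader} applied to $H$.
\item[(R2)] \emph{If $e$ is red, then $J-V(e)$ has at most $\varepsilon$ edges.}
Indeed, $(M\setminus\{xy\})\cup\{e\}$ is a maximum $k$-removable matching, and its uncovered vertices induce $J-V(e)$.
\item[(R3)] \emph{If $e$ and $f$ are disjoint red edges, then at most two edges join $V(e)$ to $V(f)$.}
Otherwise an end of $f$ is adjacent to both ends of $e$.
Then $(M\setminus\{xy\})\cup\{e,f\}$ is $k$-removable by Lemma~\ref{lem:pair}, and it is a larger matching than $M$.
\end{enumerate}

\begin{lemma}\label{lem:red}
If $\sigma(xy)\ge t+1$, then no two red edges are disjoint, and one of the following holds.
\begin{enumerate}
\item[\textup{(i)}] One end of $xy$ lies on all red edges, and deleting it from $J$ leaves a forest.
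\item[\textup{(ii)}] The red edges form a triangle $xyz$, and $\sigma(xy)+\varepsilon\le t+3$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $e$ and $f$ are disjoint red edges.
By (R3), all but at most two edges of $J$ lie in $J-V(e)$ or in $J-V(f)$.
Hence $|E(J)|\le2\varepsilon+2$ by (R2), which gives $\sigma(xy)\le\varepsilon+1\le t$, a contradiction.

The red edges therefore form a star or a triangle containing $xy$.
By (R1), the other edges of $J$ form a forest.
For a star this gives (i).
For a triangle it gives $|E(J)|\le(t+1)+3$, which is (ii).
\end{proof}

We can now prove the inequality announced in the introduction.

\begin{lemma}\label{lem:bound}
Suppose that $t\ge3$, or that $t=2$ and $\delta(G)\ge|V(G)|-2$.
Then $\sigma(xy)\le t+1$ for every $xy\in M$.
Consequently,
\begin{equation}\label{eq:count}
\delta(G)\,t\le\sum_{u\in U}d_G(u)=2\varepsilon+\sum_{xy\in M}\sigma(xy)\le 2(t-1)+r(t+1).
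\end{equation}
\end{lemma}
\begin{proof}
Suppose that $\sigma(xy)\ge t+2$, and apply Lemma~\ref{lem:red}.

In case (i), we may assume that $x$ lies on all red edges.
Let $d$ be the number of neighbors of $y$ in $U$, so that $d\ge2$.
The component of the forest $J-x$ that contains $y$ has at least $d$ leaves, all in $U$.
For each such leaf $p$, the graph $J-\{x,p\}$ has $\varepsilon+d-1>\varepsilon$ edges, so $xp$ is not a red edge by (R2).
If $x$ were adjacent to two of these leaves, then $J$ would have a cycle with no red edge, contrary to (R1).
Thus $x$ has at most $t-d+1$ neighbors in $U$, and $\sigma(xy)\le t+1$, a contradiction.

In case (ii), we have $\varepsilon\le1$.
By (R2) for the edges $yz$ and $xz$, each of $x$ and $y$ has at most $\varepsilon$ neighbors in $U\setminus\{z\}$.
Thus $t+2\le\sigma(xy)\le2\varepsilon+2\le4$, which forces $t=2$ and $J\cong K_4$.
By hypothesis, every vertex of $G$ now has at most one non-neighbor.

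Let $v$ be the fourth vertex of $J$, and let $a$ be any of $x,y,z$.
As $va$ is not red, it is the only edge of $H$ crossing some split $(A,B)$ with $v\in A$ and $a\in B$.
Since $v$ and $a$ have degree at least $k+1$ in $H$, there are vertices $a'\in A\setminus\{v\}$ and $v'\in B\setminus\{a\}$.
In $G$, the unique non-neighbor of $v$ is $v'$, and that of $a$ is $a'$.
It follows that $v'a'$ is an edge of $G$.
It is not an edge of $H$, so $v'a'\in M$.
Hence $v$ determines $v'$, then $a'$, and then $a$.
This is absurd, as there were three choices for $a$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G$ be a counterexample, and take $M$, $U$, $r$, $t$, and $\varepsilon$ as in Section~3.
Then $r\le m-1$, so $\delta(G)\ge2r$.
Since $\delta(G)\ge2m-2$ and $G\not\cong K_{2m-1}$, the graph $G$ has at least $2m$ vertices.
Thus $t\ge2$, and if $t=2$, then $|V(G)|=2r+2\le\delta(G)+2$.
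So Lemma~\ref{lem:bound} applies, and \eqref{eq:count} gives $2rt\le2(t-1)+r(t+1)$, that is,
\[
(r-2)(t-1)\le0.
\]
Therefore $r\in\{1,2\}$.

\begin{claim}\label{clm:two}
$r=2$.
\end{claim}
\begin{proof}
Suppose that $M=\{xy\}$.
By \eqref{eq:count}, $\delta(G)<3$, so $\delta(G)=2$ and $(k,m)=(1,2)$.
As $G$ is not a cycle, it has more edges than vertices, and $G-xy$ contains a cycle $C$.
Every edge of $C$ is $1$-removable in $G-xy$, and so meets $\{x,y\}$ by the maximality of $M$.
Hence $C$ is a $4$-cycle $xpyqx$.
But then $\{xp,yq\}$ is a $1$-removable matching of $G$, because the path $pyxq$ survives its deletion.
This is a contradiction.
\end{proof}

By Claim~\ref{clm:two} and $\delta(G)\ge2r$, equality holds throughout \eqref{eq:count}.
Thus $\delta(G)=4$, $k\le3$, $G[U]$ is a tree, and $\sigma(e)=t+1$ for both edges $e\in M$.
Let $u$ be a leaf of $G[U]$, with neighbor $v\in U$.
Since $d_G(u)=4$, we may write $M=\{xy,x'y'\}$ so that the neighbors of $u$ are exactly $v,x,x',y'$.

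Define $J$ and the red edges with respect to $xy$.
By Lemma~\ref{lem:red}, the edge $uv$ is not red; in other words, $\{uv,x'y'\}$ is not $k$-removable in $G$.
Since $x'y'$ is $k$-removable and $u$ is adjacent to both of its ends, Lemma~\ref{lem:pair} shows that $uv$ is $k$-essential in $G$ itself.

So $uv$ is the only edge of $G$ crossing some split $(A,B)$ with $u\in A$ and $v\in B$.
We look at the degrees on each side, as in the proof of~\cite[Theorem~2.2]{Chu26}.
At most two vertices lie outside $A\cup B$.
Hence, in $G[B]$, the vertex $v$ has degree at least one and every other vertex has degree at least two.
It follows that $G[B]$ contains a cycle, and likewise so does $G[A]$.
A vertex of $A\setminus\{u\}$ and its neighbors all lie outside $B$, so $|V(G)|\ge5+|B|\ge8$, and $t\ge4$.
Then $\sigma(xy)+\varepsilon=2t>t+3$, which rules out case (ii) of Lemma~\ref{lem:red}.

Therefore $J-x$ or $J-y$ is a forest.
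The set $B$ contains none of the neighbors $x,x',y'$ of $u$, so the cycle in $G[B]$ lies in $J-x$.
Hence $J-y$ is a forest, and $x$ has at most one neighbor in the tree $G[U]$.
As $y$ is not adjacent to $u$, we obtain $\sigma(xy)\le1+(t-1)=t$, the final contradiction.
\end{proof}

\section{Concluding remarks}

For integers $\delta>k\ge1$, let $f(k,\delta)$ be the largest size of a $k$-removable matching that can be guaranteed in all $k$-connected graphs with minimum degree at least $\delta$ and at least $2\delta$ vertices.
The problem of determining $f(k,\delta)$ is due to Li, Zhou, Fujita, and Mao~\cite{LZFM26}.
The graph $K_{\delta,\delta}$ shows that $f(k,\delta)\le\delta$, and Hwang and Kim~\cite{HK26} proved equality for $k=2$ and $\delta\ge4$.
For general $k$, it is known that $f(k,\delta)\ge\delta-k$ when $\delta\ge2k+1$~\cite{CKP26}, and that $f(k,\delta)\ge\lceil(\delta+1)/2\rceil$ when $(k,\delta)\ne(1,2)$~\cite{Chu26}.
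Inequality \eqref{eq:count} shows that $f(k,\delta)/\delta\to1$ as $\delta\to\infty$, uniformly in $k$.

\begin{corollary}\label{cor:f}
If $\delta>k\ge1$, then $f(k,\delta)\ge\delta-\sqrt{\delta/2}-3/4$.
\end{corollary}
\begin{proof}
Let $G$ be $k$-connected with $\delta(G)\ge\delta$ and $|V(G)|\ge2\delta$.
Take $r$ and $t$ as in Section~3, and put $s=\delta-r$.
We must show that $s\le\sqrt{\delta/2}+3/4$, so we may assume that $s\ge2$.
Then $t\ge2s\ge4$, and \eqref{eq:count} yields
\[
2s(s-2)\le t(s-2)\le r-2=\delta-s-2.
\]
Thus $2(s-3/4)^2<2s^2-3s+2\le\delta$.
\end{proof}

Corollary~\ref{cor:f} does not give the exact value.
A conjecture in~\cite{LZFM26} would imply that $f(k,\delta)=\delta$ whenever $\delta\ge k+2$.

\bigskip
\noindent\textbf{Declaration of generative AI use.}
\par\smallskip
\noindent
The proofs and the text of this paper were produced by an AI system.

\end{document}
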